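\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flatness of generalized electrical Lie algebras]{A short proof of flatness for generalized electrical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Gainutdinov and Gorbounov showed that the generalized electrical subalgebras of a Kac--Moody algebra are presented by deformed Serre relations and are flat deformations of its nilpotent part. We give a one-page proof, valid for every generalized Cartan matrix and every commutative $\CC$-algebra of coefficients. The relations come from one conjugation. The presentation and the flatness come together from the bijectivity of one linear map. The argument needs no $sl_2$-modules, associated graded algebras or bases.
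\end{abstract}

\maketitle
\tableofcontents

\noindent MSC2020: 17B67, 17B05.

\section{Introduction and main results}

Lam and Pylyavskyy \cite{LP} deformed the Serre relations so as to encode the star-triangle move of electrical networks. They conjectured that in finite type the deformation preserves the dimension, and Su \cite{Su} proved this for the classical types (see also \cite{GCJ}). Berenstein, Gainutdinov and Gorbounov \cite{BGG} then obtained a general theorem by realizing the deformation inside a Kac--Moody algebra. The purpose of this note is to simplify its proof.

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, symmetrizable or not. Choose a realization: a vector space $\fh$ with linearly independent $h_i\in\fh$ and linearly independent $\alpha_i\in\fh^*$ such that $\alpha_j(h_i)=a_{ij}$. The Kac--Moody algebra $\fg$ is generated by $\fh$ and $e_i,f_i$, $i\in I$, subject to
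\begin{gather}
[\fh,\fh]=0,\quad [h,e_i]=\alpha_i(h)e_i,\quad [h,f_i]=-\alpha_i(h)f_i,\quad [e_i,f_j]=\delta_{ij}h_i,\label{eq:chevalley}\\
(\ad e_i)^{1-a_{ij}}(e_j)=0,\qquad (\ad f_i)^{1-a_{ij}}(f_j)=0\qquad (i\ne j),\label{eq:serre}
\end{gather}
where $h\in\fh$. Let $\fn$ and $\fn_-$ be the subalgebras generated by the $e_i$ and by the $f_i$, and put $\fb_-=\fn_-\oplus\fh$. Like the earlier proofs, ours starts from two textbook facts, recalled in the Appendix.
\begin{itemize}
\item[(K1)] $\fg=\fn_-\oplus\fh\oplus\fn$. In particular, no root has coefficients of both signs with respect to the $\alpha_i$.
\item[(K2)] The relations on the $e_i$ in \eqref{eq:serre} are defining relations of $\fn$.
\end{itemize}
Throughout, $R$ is a commutative unital $\CC$-algebra, and $\pr:R\otimes\fg\to R\otimes\fn$ is the projection along $R\otimes\fb_-$.

\begin{definition}[\cite{BGG}]
For $\ba=(a_i)\in R^I$, the \emph{generalized electrical Lie algebra} $\fg^{(\ba)}$ is the Lie $R$-subalgebra of $R\otimes\fg$ generated by
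\[
u_i=e_i+a_ih_i-a_i^2f_i,\qquad i\in I.
\]
Its natural filtration has as $d$-th term the $R$-span $\fg^{(\ba)}_{\le d}$ of the brackets of at most $d$ generators. The filtration $\fn_{\le d}$ of $\fn$ is defined in the same way from the $e_i$.
\end{definition}

The main result of \cite{BGG} consists of the next two statements (Theorems 1.2 and 1.3 there).

\begin{theorem}\label{th:relations}
For every $\ba\in R^I$ and all $i\ne j$,
\begin{equation}\label{eq:electric}
(\ad u_i)^{1-a_{ij}}(u_j)=-2\delta_{a_{ij},-1}\,a_{ji}a_ia_j\,u_i .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:flat}
Let $\ba\in R^I$.

{\rm(a)} The relations \eqref{eq:electric} are defining relations of the Lie $R$-algebra $\fg^{(\ba)}$.

{\rm(b)} $\fg^{(\ba)}$ is a flat deformation of $R\otimes\fn$: the projection $\pr$ restricts to an isomorphism of $R$-modules $\fg^{(\ba)}\to R\otimes\fn$, which maps $\fg^{(\ba)}_{\le d}$ onto $R\otimes\fn_{\le d}$ for every $d$.
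\end{theorem}

We prove Theorem \ref{th:relations} in Section \ref{sec:relations} and Theorem \ref{th:flat} in Section \ref{sec:flat}.

In \cite{BGG}, the relations are deduced from a closed formula for all the brackets $(\ad u_i)^r(u_j)$, established through binomial identities. The presentation is then obtained from a filtration of $U(\fg)$ and a criterion for filtered associative algebras.

The simplest earlier proof known to us is due to Zhou \cite[Lemma 2.3, Proposition 2.4]{Z}. It is written for finite type, although the method is general. For the relations, Zhou places $e_j$ and $f_j$ in irreducible $sl_2$-modules, conjugates the action on these modules, and treats $h_j$ by a separate calculation. For Theorem \ref{th:flat} there are three stages. A comparison of associated graded Lie algebras gives the presentation, as in Stokman's work on Onsager algebras \cite[Theorem 2.7]{St}. A basis of Lie polynomials is then constructed. Finally, the matrix of $\pr$ in this basis is shown to be unitriangular.

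Our proof makes two savings over Zhou's. First, we conjugate the relation itself. It becomes a statement about $\ad e_i$ that can be read off from weights, so the $sl_2$-modules are not needed. Second, we replace the three stages by one. We do not first show that the abstractly presented algebra embeds in $R\otimes\fg$. We map it straight to $R\otimes\fn$, and this map is bijective because it is homogeneous in the parameters and bijective when they vanish. All of Theorem \ref{th:flat} follows at once.

The ingredients have the following sources. The formula $u_i=\exp(-a_i\ad f_i)(e_i)$ and the homogeneity of $u_i$ are both noted in \cite{BGG}, but are not used there for these two theorems. The idea of using the formula to prove \eqref{eq:electric}, and the formulation of (b) in terms of $\pr$, are in \cite{Z}. Homogenizing with a variable $t$ is the Rees construction, the graded counterpart of a leading-term argument. The step that removes $t$ is the graded Nakayama lemma, which we prove on the spot.

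\begin{remark}
For symmetrizable $A$, the algebra $\fg$ coincides with the algebra $\fg(A)$ of \cite{K}, by \cite{GK}. For general $A$ we take \eqref{eq:serre} as part of the definition, as the proof in \cite{BGG} also does. With the definition in \cite{K}, the case $\ba=0$ of Theorem \ref{th:flat}(a) would be the assertion that the two definitions agree. Passing from $\fg$ to the subalgebra generated by the $e_i$ and $f_i$ changes neither $\fn$ nor $\fg^{(\ba)}$.
\end{remark}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{th:relations}}\label{sec:relations}

Put $n=1-a_{ij}$. The derivation $\ad f_i$ is nilpotent on each generator of $\fg$, hence locally nilpotent, so $\tau=\exp(a_i\ad f_i)$ is an automorphism of $R\otimes\fg$. Since $[f_i,e_i]=-h_i$ and $[f_i,h_i]=2f_i$, we have $\tau^{-1}(e_i)=u_i$. Thus \eqref{eq:electric} is equivalent to
\begin{equation}\label{eq:conjugated}
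(\ad e_i)^n(\tau u_j)=-2\delta_{n,2}\,a_{ji}a_ia_j\,e_i .
\end{equation}
By \eqref{eq:chevalley} and \eqref{eq:serre},
\[
\tau u_j=e_j+a_j\,(h_j+a_{ji}a_if_i)-a_j^2\sum_{k=0}^{n-1}\frac{a_i^k}{k!}(\ad f_i)^k(f_j).
\]
Apply $(\ad e_i)^n$. The term $e_j$ is killed by \eqref{eq:serre}. The $k$-th term of the sum acquires the weight $(n-k)\alpha_i-\alpha_j$, so it is killed by (K1). The middle term becomes
\[
a_{ji}a_j\,(\ad e_i)^{n-1}(a_ih_i-e_i).
\]
This equals $-2a_{ji}a_ia_je_i$ for $n=2$, and therefore vanishes for $n>2$. It also vanishes for $n=1$, where $a_{ji}=0$. This gives \eqref{eq:conjugated}. \qed

\subsection{Proof of Theorem \ref{th:flat}}\label{sec:flat}

Let $L_R(\ba)$ be the Lie $R$-algebra with generators $x_i$, $i\in I$, and relations \eqref{eq:electric}, written with $x$ in place of $u$. By Theorem \ref{th:relations}, $x_i\mapsto u_i$ defines a surjective homomorphism $\varphi:L_R(\ba)\to\fg^{(\ba)}$. Consider the $R$-linear map
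\[
\pi_\ba=\pr\circ\,\varphi:\ L_R(\ba)\longrightarrow R\otimes\fn .
\]
Its construction commutes with extension of scalars, and $\pi_0$ is bijective by (K2).

Carry out this construction for the ring $R[t]$ and the parameters $ta_i$. We get an $R[t]$-linear map
\[
\pi:\ M=L_{R[t]}(t\ba)\longrightarrow N=R[t]\otimes\fn ,
\]
which specializes to $\pi_0$ at $t=0$ and to $\pi_\ba$ at $t=1$. Give $t$, $x_i$, $e_i$ degree $1$, give $R$ and $\fh$ degree $0$, and give $f_i$ degree $-1$. The relations of $M$ are homogeneous: the right-hand side is a multiple of $t^2x_i$, and it occurs only when the left-hand side has degree $3$. The element $e_i+ta_ih_i-t^2a_i^2f_i$ has degree $1$. So $M$ and $N$ are positively graded, and $\pi$ preserves degrees.

Since $\pi_0$ is surjective, $\coker\pi=t\coker\pi$. Since $\pi_0$ is injective, each element of $\ker\pi$ has the form $ty$ with $y\in M$. Then $\pi(y)=0$, because multiplication by $t$ is injective on $N$. Hence $\ker\pi=t\ker\pi$. But in a nonzero positively graded module, a nonzero homogeneous element of least degree is not divisible by $t$. So $\ker\pi=\coker\pi=0$. Setting $t=1$, we find that $\pi_\ba$ is bijective.

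It follows that $\varphi$ is injective, which is (a), and that $\pr:\fg^{(\ba)}\to R\otimes\fn$ is bijective. Finally, the degree $d$ components $M_d$ and $N_d$ are spanned over $R$ by the products of $t^{d-k}$ with brackets of $k\le d$ generators. At $t=1$ the equality $\pi(M_d)=N_d$ therefore reads $\pr(\fg^{(\ba)}_{\le d})=R\otimes\fn_{\le d}$, which completes (b). \qed

\begin{remark}
The proof also exhibits the flat family. The Lie algebra $M$ is free as an $R[t]$-module, and its fibers at $t=0$ and $t=1$ are $R\otimes\fn$ and $\fg^{(\ba)}$. By (a) and the universal property of enveloping algebras, \eqref{eq:electric} also presents $U(\fg^{(\ba)})$ as an associative $R$-algebra.
\end{remark}

\begin{remark}
The same argument gives the injectivity needed for the edge models of \cite{BGG} and \cite{Z}. Suppose that $v_i\in e_i+R\otimes\fb_-$ satisfy
\[
(\ad v_i)^{1-a_{ij}}(v_j)=-2\delta_{a_{ij},-1}\,b_{ij}v_i\qquad(i\neq j)
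\]
for some $b_{ij}\in R$. Let $\lambda$ be the automorphism of $R[t,t^{-1}]\otimes\fg$ that multiplies the degree $k$ part of $\fg$ by $t^{-k}$. The elements $t\lambda(v_i)$ lie in $R[t]\otimes\fg$, have degree $1$, and specialize to $e_i$ at $t=0$ and to $v_i$ at $t=1$. They satisfy the same relations with $t^2b_{ij}$ in place of $b_{ij}$. Section \ref{sec:flat} now applies to them, so Theorem \ref{th:flat} holds for the subalgebra generated by the $v_i$, with these relations in place of \eqref{eq:electric}.
\end{remark}

\section{Appendix: The undeformed algebra}

Facts (K1) and (K2) are often stated only for symmetrizable matrices, so we recall the standard argument, which works for every $A$ (cf.\ \cite[\S3.3]{K}).

Let $\tilde\fg$ be defined by \eqref{eq:chevalley} alone. By \cite[Theorem 1.2]{K}, we have $\tilde\fg=\tilde\fn_-\oplus\fh\oplus\tilde\fn$, where $\tilde\fn$ and $\tilde\fn_-$ are freely generated by the $e_i$ and by the $f_i$. Moreover, $e_i\mapsto-f_i$, $f_i\mapsto-e_i$, $h\mapsto-h$ defines an automorphism $\omega$ of $\tilde\fg$.

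For $i\ne j$ put $n=1-a_{ij}$ and $s_{ij}=(\ad e_i)^n(e_j)\in\tilde\fn$. Then $[f_k,s_{ij}]=0$ for all $k$. This is clear for $k\ne i,j$. For $k=j$ the bracket equals $a_{ji}(\ad e_i)^{n-1}(e_i)$, which is zero because either $n>1$ or $a_{ji}=0$. For $k=i$ it is the case $r=n$ of the identity
\[
[f_i,(\ad e_i)^r(e_j)]=-r(a_{ij}+r-1)(\ad e_i)^{r-1}(e_j),
\]
which follows by induction on $r\ge1$.

Let $J$ be the ideal of $\tilde\fn$ generated by the $s_{ij}$. It is spanned by the weight vectors $(\ad e_{l_1})\cdots(\ad e_{l_m})(s_{ij})$, so it is stable under $\ad\fh$. It is stable under each $\ad f_k$ by induction on $m$, since
\[
[f_k,[e_l,y]]=[e_l,[f_k,y]]-\delta_{kl}[h_k,y].
\]
Thus $J$ and $\omega(J)$ are ideals of $\tilde\fg$, and their sum is the ideal generated by the relations \eqref{eq:serre}. Therefore
\[
\fg=\bigl(\tilde\fn_-/\omega(J)\bigr)\oplus\fh\oplus\bigl(\tilde\fn/J\bigr),
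\]
which gives (K1) and (K2).

\begin{thebibliography}{9}

\bibitem{BGG} A. Berenstein, A. Gainutdinov, V. Gorbounov, \emph{Generalized electrical Lie algebras}, arXiv:2405.02956.

\bibitem{GK} O. Gabber, V. G. Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. (N.S.) \textbf{5} (1981), 185--189.

\bibitem{GCJ} D. Gao, Y. Cai, J. Jiang, \emph{Structure and representations for the electrical Lie algebra of type $D_4$}, J. Lie Theory \textbf{31} (2021), 1031--1044.

\bibitem{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{LP} T. Lam, P. Pylyavskyy, \emph{Electrical networks and Lie theory}, Algebra Number Theory \textbf{9} (2015), 1401--1418.

\bibitem{St} J. V. Stokman, \emph{Generalized Onsager algebras}, arXiv:1810.07408.

\bibitem{Su} Y. Su, \emph{Electrical Lie algebra of classical types}, arXiv:1410.1188.

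\bibitem{Z} Z. Zhou, \emph{Generalized electrical Lie algebras and model wonderful varieties}, arXiv:2612.07548.

\end{thebibliography}

\end{document}
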